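# A short proof of well-posedness for a mean-field game of price formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence and uniqueness theorem of Gomes and Saúde for their mean-field game of price formation. The price is found by maximizing one function over a compact set of Lipschitz prices, and a single comparison shows that the maximizer clears the market. The argument covers zero and positive noise without vanishing viscosity or Schauder's theorem. It also shows that the first-order problem has a unique solution even when the state costs are not convex.

## 1. Introduction

Mean-field games (MFGs) [13, 14] describe equilibria among a continuum of optimizing agents. In the MFG of Gomes and Saúde [12], the agents buy, store, and sell a commodity such as electricity, and the price $\varpi(t)$ makes their total demand equal to a given supply. This note gives a short proof of the main theorem of that paper.

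The proof in [12] derives a differential equation for the price, controls it by a second-order estimate, and applies Schauder's theorem. It reaches the first-order case through vanishing viscosity and phase-space measures, and it obtains uniqueness from a monotone operator. The Lipschitz bound for the first-order price was completed in [2]; see also [10]. Models with common noise, where the price is expressed through adjoint processes, were studied in [9, 11]. The work closest to ours is by Wang, Wu Fung, and Nurbekyan [16]. For zero noise and a quadratic trading cost, they find an equilibrium price by optimizing a dual functional over $L^2(0,T)$, after proving that it is coercive and Fréchet differentiable.

Let $\mathcal P$ be the set of probability measures on $\mathbb R$ with finite first moment, with the $1$-Wasserstein distance. The problem is the following.

**Problem 1.** Fix $T>0$, $\epsilon\ge0$, smooth functions $H:\mathbb R^2\to\mathbb R$, $Q:[0,T]\to\mathbb R$, and $\bar u:\mathbb R\to\mathbb R$, and a probability density $\bar m\in C_c^\infty(\mathbb R)$. Find $u\in C(\mathbb R\times[0,T])$, $m\in C([0,T],\mathcal P)$, and $\varpi\in C([0,T])$ such that

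$$
\begin{cases}
-u_t+H(x,\varpi(t)+u_x)=\epsilon u_{xx},\\
m_t-\big(D_pH(x,\varpi(t)+u_x)\,m\big)_x=\epsilon m_{xx},\\
\int_{\mathbb R}D_pH(x,\varpi(t)+u_x)\,dm(t)=-Q(t),
\end{cases}\tag{1}
$$

and

$$
u(\cdot,T)=\bar u,\qquad m(0)=\bar m.\tag{2}
$$

The first equation is understood in the viscosity sense, with $u$ Lipschitz in $x$. Throughout, "Lipschitz in $x$" means with a constant independent of $t$. The derivative $u_x$ must exist $m$-almost everywhere, and the second equation means that

$$
\int_0^T\!\!\int_{\mathbb R}\big(\psi_t-D_pH(x,\varpi+u_x)\psi_x+\epsilon\psi_{xx}\big)\,dm(t)\,dt=\int_{\mathbb R}\psi(\cdot,T)\,dm(T)-\int_{\mathbb R}\psi(\cdot,0)\,\bar m\,dx
$$

for all $\psi\in C_c^2(\mathbb R\times[0,T])$.

We describe the underlying control problem in Section 2 and list the hypotheses in Section 3. We then prove the following result, which is Theorem 1 of [12].

**Theorem 1.** *Under Assumptions 1–5, Problem 1 has a solution $(u,m,\varpi)$ in which $u$ is Lipschitz and semiconcave in $x$ and differentiable $m$-almost everywhere, and $\varpi$ is Lipschitz. If $\epsilon>0$, there is no other solution.*

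*If $\epsilon=0$ and Assumption 6 also holds, the solution is again unique, $u$ is differentiable in $x$ at every point, and $u_{xx}$ and $m$ are bounded.*

**Remark 1.** For $\epsilon=0$, Assumption 6 is needed only for the extra regularity of $u$; see Propositions 2(c) and 4.

Existence is proved in Section 4 in three steps.

1. We solve the problem of one agent who faces a given price.
2. We freeze the agents' marginal values and compute the price $\vartheta$ that would clear the market. A Taylor expansion shows that $\vartheta$ lies in a fixed compact convex set $\mathcal C$ of Lipschitz functions.
3. We maximize the dual functional over $\mathcal C$. Moving the maximizer toward $\vartheta$ would increase the functional unless the two coincide.

Uniqueness, in Section 5, follows by comparing the costs of two equilibria.

Several ingredients are borrowed. The dual functional is that of [16], up to sign, and its optimal value appears in [2]. The map $\varpi\mapsto\vartheta$ is the price update in the numerical scheme of [3]. The first step is classical control theory, and its deterministic part follows [5, 6, 16]. That semiconcavity bounds the density is known from [6] and, for this model, from [10]. The cost comparison is a form of the Lasry–Lions argument [14].

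The contributions of this note are the estimate in the second step and the use of $\vartheta$ as a test direction in the third. With them, the balance condition is never differentiated, irregular prices never appear, and the maximizer is Lipschitz by construction.

## 2. The control problem behind the model

Let $W$ be a Brownian motion, let $\xi$ be an independent random variable with density $\bar m$, and let $(\mathcal F_s)$ be the augmented filtration generated by both. A *control* is a progressively measurable process $\alpha$ with $E\int_0^T\alpha_s^2\,ds<\infty$. Subscripts on processes denote time.

An agent who holds $x$ units at time $t$ and buys at the rate $\alpha$ has the state

$$
X_s=x+\int_t^s\alpha_r\,dr+\sqrt{2\epsilon}\,(W_s-W_t).
$$

Given a trading cost $\ell_0$, a storage cost $V$, and a price $\varpi\in C([0,T])$, the agent pays

$$
J_\varpi(x,t,\alpha)=E\left[\int_t^T\big(\ell_0(\alpha_s)+\varpi(s)\alpha_s+V(X_s)\big)\,ds+\bar u(X_T)\right].
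$$

The *value function* is $u^\varpi(x,t)=\inf_\alpha J_\varpi(x,t,\alpha)$. We write $J_\varpi(\alpha)$ for the cost when the agent starts from $\xi$ at time $0$.

The *adjoint process* of a control is the continuous version of

$$
Y_s=E\left[\int_s^TV'(X_r)\,dr+\bar u'(X_T)\,\Big|\,\mathcal F_s\right].\tag{3}
$$

The price does not appear in (3).

## 3. Main assumptions

The hypotheses, and their numbering, are those of [12].

**Assumption 1.** $H(x,p)=H_0(p)-V(x)$ with $H_0(p)=\sup_{a\in\mathbb R}\{-pa-\ell_0(a)\}$. Here $\ell_0\in C^2$ is uniformly convex, and $V\in C^2$ has a lower bound.

**Assumption 2.** $V'$ and $\bar u'$ are bounded.

**Assumption 3.** $V''$ and $\bar u''$ are bounded.

**Assumption 4.** $\bar m''$ and $\bar u''$ are bounded.

**Assumption 5.** $H_0''>\theta$ for some $\theta>0$, and $H_0'''$ is bounded.

**Assumption 6.** Both $V$ and $\bar u$ are convex.

Assumptions 1–5 are in force from now on, and $\|\cdot\|$ is the supremum norm. By Legendre duality, there is $\Theta$ such that $\theta\le H_0''\le\Theta$ and $1/\Theta\le\ell_0''\le1/\theta$. Moreover,

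$$
\ell_0(a)+pa+H_0(p)\ge0,\quad\text{with equality}\iff a=-H_0'(p)\iff p=-\ell_0'(a).\tag{4}
$$

We set

$$
K=\|\bar u'\|+T\|V'\|,\qquad S=\|\bar u''\|+T\|V''\|.
$$

Every adjoint process satisfies $|Y|\le K$.

We use three textbook facts. Each concerns a single equation with given coefficients.

**(F1)** For $\varpi\in C([0,T])$, the problem

$$
-u_t+H_0(\varpi+u_x)-V=\epsilon u_{xx},\qquad u(\cdot,T)=\bar u\tag{5}
$$

has at most one continuous viscosity solution that is Lipschitz in $x$. For $\epsilon=0$, the value function is a continuous viscosity solution. See [4, Ch. III] and [15, Ch. 4]; for Lipschitz solutions, only a bounded set of controls matters.

**(F2)** If $b$ is bounded, Borel, and Lipschitz in $x$, then $m_t+(bm)_x=\epsilon m_{xx}$ has at most one weak solution in $C([0,T],\mathcal P)$ with $m(0)=\bar m$. See [1, §8.1] and [7, §2].

**(F3)** Let $\epsilon>0$ and $P_r=e^{r\epsilon\partial_x^2}$. If $f$ is continuous and Lipschitz in $x$, then $P_{T-t}\bar u+\int_t^TP_{s-t}f(\cdot,s)\,ds$ is a classical solution of $-v_t-\epsilon v_{xx}=f$ with terminal value $\bar u$. If $c$ is bounded, every bounded classical solution of $-z_t+cz_x-\epsilon z_{xx}=g$ satisfies $\|z\|\le\|z(\cdot,T)\|+T\|g\|$. See [8, Chs. 1–2].

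## 4. Existence of a solution

We start with a fixed price. The first proposition comes from varying the initial state and the control.

**Proposition 1.** *Let $\varpi\in C([0,T])$.*

*(a) The function $u^\varpi(\cdot,t)$ is $K$-Lipschitz, and $u^\varpi(x,t)-\frac S2x^2$ is concave in $x$. Under Assumption 6, $u^\varpi(\cdot,t)$ is convex.*

*(b) Every optimal control, from $(x,t)$ or from $(\xi,0)$, satisfies almost everywhere*

$$
\alpha_s=-H_0'(\varpi(s)+Y_s),\qquad\text{that is,}\qquad\varpi(s)=-\ell_0'(\alpha_s)-Y_s.\tag{6}
$$

*Proof.* The infimum defining $u^\varpi$ is finite because $\ell_0$ grows quadratically while $V$ and $\bar u$ are Lipschitz. For each $\alpha$, the first two derivatives of $x\mapsto J_\varpi(x,t,\alpha)$ are bounded by $K$ and $S$. The Lipschitz bound and the upper bound on the second derivative pass to the infimum. Under Assumption 6, $J_\varpi$ is jointly convex in $(x,\alpha)$, so its infimum over $\alpha$ is convex. This proves (a).

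For any control $\beta$, the derivative of the cost of $\alpha+\tau\beta$ at $\tau=0$ is, by Fubini's theorem and (3),

$$
E\int_t^T\beta_s\big(\ell_0'(\alpha_s)+\varpi(s)+Y_s\big)\,ds.
$$

It vanishes for all $\beta$ when $\alpha$ is optimal. With (4), this gives (b). ∎

We always take the continuous version of an optimal control given by (6). If $\|\varpi\|\le R$, it is bounded by

$$
B=\max_{|p|\le R+K}|H_0'(p)|.
$$

The next proposition describes the optimal response to a price. Its proof is the only place where zero and positive noise need separate constructions.

**Proposition 2.** *Let $R>0$ and $\varpi\in C([0,T])$ with $\|\varpi\|\le R$. Then $u=u^\varpi$ is a viscosity solution of (5), and $\alpha\mapsto J_\varpi(\alpha)$ has a unique minimizer $\alpha^\varpi$. Let $X$ and $Y$ be its state and adjoint processes.*

*(a) For each $t$, almost surely, $u_x(X_t,t)$ exists and equals $Y_t$.*

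*(b) If $\varpi_n\to\varpi$ in $C([0,T])$ and $\|\varpi_n\|\le R$, then $\alpha^{\varpi_n}_t\to\alpha^\varpi_t$ almost surely for each $t$.*

*(c) If $\epsilon=0$, then $u$ is locally Lipschitz in $(x,t)$, and $X_t$ has a density bounded by $e^{\Theta St}\|\bar m\|$. If $\epsilon>0$, then $u$ is a classical solution and $|u_{xx}|\le C_1$, where $C_1$ depends only on $R$, $\epsilon$, and the data.*

*Proof for $\epsilon=0$.* The problem is deterministic, and $u$ solves (5) by (F1). The cost is coercive and weakly lower semicontinuous on $L^2(t,T)$, so an optimal path starts from every $(x,t)$. By (3) and (6), it satisfies

$$
\dot X=-H_0'(\varpi+Y),\qquad\dot Y=-V'(X).\tag{7}
$$

The tail of an optimal path is optimal. Since $|\dot X|\le B$ and $u$ is Lipschitz in $x$, following such a path shows that $u$ is locally Lipschitz in $t$. Translating the tail by $y$ gives

$$
u(X_s+y,s)\le u(X_s,s)+Y_s\,y+\tfrac S2y^2\qquad\text{for all }y\in\mathbb R.\tag{8}
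$$

Hence $Y_s=u_x(X_s,s)$ whenever this derivative exists. For almost every $x$, therefore, the only optimal path from $(x,0)$ is the solution of the Lipschitz system (7) with initial value $(x,u_x(x,0))$. As $\xi$ has a density, this defines the unique minimizer $\alpha^\varpi$.

For (b), the bound on optimal controls gives $\|u^{\varpi_n}-u\|\le BT\|\varpi_n-\varpi\|$. Let $Y^n$ be the adjoint process of $\alpha^{\varpi_n}$. Passing to the limit in (8) at $s=0$, we see that, almost surely, every cluster point of the bounded sequence $Y^n_0$ equals $u_x(\xi,0)=Y_0$. Continuous dependence for (7) yields (b).

Finally, take two optimal paths $X,\tilde X$ starting at time $0$, and let $\delta=\tilde X-X$. Adding (8) for $X$ with $y=\delta$ to (8) for $\tilde X$ with $y=-\delta$ gives $(\tilde Y-Y)\delta\le S\delta^2$. By (7), $\dot\delta=-c\,(\tilde Y-Y)$ with $\theta\le c\le\Theta$. Thus $\delta\dot\delta\ge-\Theta S\delta^2$, and

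$$
|\delta_0|\le e^{\Theta St}|\delta_t|.
$$

The initial points that reach an interval $I$ at time $t$ therefore lie in an interval of length $e^{\Theta St}|I|$. This proves the density bound in (c). Since $u(\cdot,t)$ is differentiable almost everywhere, (a) follows. ∎

*Proof for $\epsilon>0$.* Let $G$ be a bounded $B$-Lipschitz function equal to $H_0$ on $[-R-K,R+K]$. We first construct the gradient of the solution by solving, in $C_b(\mathbb R\times[0,T])$,

$$
w(\cdot,t)=P_{T-t}\bar u'+\int_t^TP_{s-t}V'\,ds-\int_t^T\partial_xP_{s-t}\,G\big(\varpi(s)+w(\cdot,s)\big)\,ds.\tag{9}
$$

Use the norm $\|w\|_*=\sup e^{-\lambda(T-t)}|w(x,t)|$ with $\lambda=4B^2/\epsilon$. We have $\|\partial_xP_rf\|\le(\pi\epsilon r)^{-1/2}\|f\|$ and

$$
B\int_0^\infty e^{-\lambda r}(\pi\epsilon r)^{-1/2}\,dr=\tfrac12.
$$

So the last term of (9) is a $\frac12$-Lipschitz function of $\varpi+w$ in this norm, and (9) has a unique solution. The sum of the other two terms is $S$-Lipschitz in $x$. The same estimate, applied to a translate of $w$ and to the solution $\tilde w$ for another price $\tilde\varpi$, gives

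$$
\|w(\cdot+y,\cdot)-w\|_*\le2S|y|,\qquad\|w-\tilde w\|_*\le\|\varpi-\tilde\varpi\|.\tag{10}
$$

Now set

$$
v(\cdot,t)=P_{T-t}\bar u+\int_t^TP_{s-t}\big[V-G(\varpi(s)+w(\cdot,s))\big]\,ds.
$$

Then $v_x=w$, and by (10) and (F3), $v$ is a classical solution of (5) with $G$ in place of $H_0$. The bounded function $z=v(\cdot+y,\cdot)-v$ solves

$$
-z_t+cz_x-\epsilon z_{xx}=V(x+y)-V(x)
$$

with $|c|\le B$. Thus $|z|\le K|y|$ by (F3). Hence $|v_x|\le K$, the truncation is inactive, and $v$ solves (5).

For any control, Itô's formula gives

$$
J_\varpi(x,t,\alpha)-v(x,t)=E\int_t^T\big(\ell_0(\alpha_s)+p_s\alpha_s+H_0(p_s)\big)\,ds,\qquad p_s=\varpi(s)+w(X_s,s).
$$

The same identity holds for $J_\varpi(\alpha)-Ev(\xi,0)$. By (4), the right-hand side is nonnegative, and it vanishes exactly when

$$
\alpha_s=-H_0'\big(\varpi(s)+w(X_s,s)\big)\quad\text{almost everywhere}.\tag{11}
$$

This feedback is bounded and Lipschitz in $x$, so it determines exactly one state process. Therefore $v=u$, and the minimizer exists and is unique.

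Comparing (11) with (6), and using continuity in time, we get (a). The second bound in (10) and Gronwall's inequality give (b). The first bound in (10) gives (c) with $C_1=2Se^{\lambda T}$. ∎

Problem 1 now reduces to one equation for the price.

**Corollary 1.** *Let $\varpi\in C([0,T])$, and let $m^\varpi(t)$ be the law of the optimal state $X_t$. Then $m^\varpi\in C([0,T],\mathcal P)$, and $(u^\varpi,m^\varpi,\varpi)$ satisfies (2) and the first two equations of (1). The third equation is equivalent to*

$$
E\alpha^\varpi_t=Q(t).\tag{12}
$$

*Proof.* By (6) and Proposition 2(a), $\alpha^\varpi_t=-H_0'(\varpi(t)+u^\varpi_x(X_t,t))$. Taking expectations gives the last claim. Itô's formula for $\psi(X_t,t)$ gives the second equation of (1). Continuity of $m^\varpi$ follows from

$$
E|X_t-X_s|^2\le(2B^2T+4\epsilon)\,|t-s|.\tag{13}
$$

∎

From here to the end of the section, we fix $R=1+K+\|\ell_0'(Q)\|$. The next proposition is the key estimate. It concerns the price that would clear the market if the adjoint process were frozen.

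**Proposition 3.** *There is a constant $M$, depending only on $\epsilon$ and the data, with the following property. Let $\varpi\in C([0,T])$ with $\|\varpi\|\le R$, and let $Y$ be the adjoint process of $\alpha^\varpi$. Then*

$$
E\,H_0'(\vartheta(t)+Y_t)=-Q(t)\tag{14}
$$

*defines a unique function $\vartheta$. It is $M$-Lipschitz, and $\|\vartheta\|\le R$.*

*Proof.* Let $F(p,t)=EH_0'(p+Y_t)+Q(t)$, so that $F_p\ge\theta$. Since $|Y|\le K$ and $H_0'(-\ell_0'(Q))=-Q$, we have $F(-R,t)\le0\le F(R,t)$. Thus $\vartheta$ is well defined and $\|\vartheta\|\le R$.

Fix $s<t$ and set $Z=E[Y_t\mid\mathcal F_s]$. By (3), $|Z-Y_s|\le\|V'\|(t-s)$. Expand $H_0'(p+Y_t)$ about $p+Z$. The linear term $H_0''(p+Z)(Y_t-Z)$ has mean zero, so

$$
|F(p,t)-F(p,s)|\le\big(\|\dot Q\|+\Theta\|V'\|\big)(t-s)+\tfrac12\|H_0'''\|\,E|Y_t-Z|^2.
$$

If $\epsilon=0$, then $Y_t$ is a function of $\xi$, and $Z=Y_t$. If $\epsilon>0$, we use that $Z$ is the best $\mathcal F_s$-measurable approximation of $Y_t=u^\varpi_x(X_t,t)$ in $L^2$. By Proposition 2(c) and (13),

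$$
E|Y_t-Z|^2\le E\big|u^\varpi_x(X_t,t)-u^\varpi_x(X_s,t)\big|^2\le C_1^2(2B^2T+4\epsilon)(t-s).
$$

In both cases, $F$ is Lipschitz in $t$ with a constant $C$ independent of $p$ and $\varpi$. Since $F(\vartheta(t),t)=0=F(\vartheta(s),s)$,

$$
\theta|\vartheta(t)-\vartheta(s)|\le|F(\vartheta(s),t)|=|F(\vartheta(s),t)-F(\vartheta(s),s)|\le C(t-s).
$$

We take $M=C/\theta$. ∎

We can now find the equilibrium price.

*Proof of Theorem 1 – part 1, existence for $\epsilon\ge0$.* Let $\mathcal C$ be the set of $M$-Lipschitz functions $\varpi:[0,T]\to[-R,R]$. It is convex and compact in $C([0,T])$. Define

$$
\Phi(\varpi)=\min_\alpha J_\varpi(\alpha)-\int_0^T\varpi Q\,dt=\min_\alpha\left\{J_0(\alpha)+\int_0^T\varpi\,(E\alpha_t-Q)\,dt\right\},
$$

where $J_0$ is the cost at zero price. As an infimum of continuous functions, $\Phi$ is upper semicontinuous. It therefore attains its maximum over $\mathcal C$ at some $\varpi$.

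Let $Y$ and $\vartheta$ correspond to $\varpi$ as in Proposition 3. Then $\vartheta\in\mathcal C$, so $\varpi_\tau=\varpi+\tau(\vartheta-\varpi)\in\mathcal C$ for $0<\tau\le1$. Using $\alpha^{\varpi_\tau}$ as a competitor in the definition of $\Phi(\varpi)$, we get

$$
\Phi(\varpi_\tau)\le\Phi(\varpi)\le\Phi(\varpi_\tau)-\tau\int_0^T(\vartheta-\varpi)\big(E\alpha^{\varpi_\tau}_t-Q\big)\,dt.
$$

So the last integral is nonpositive. Let $\tau\to0$, using Proposition 2(b) and bounded convergence. By (6) and (14),

$$
\begin{aligned}
0&\ge\int_0^T(\vartheta-\varpi)\big(E\alpha_t^\varpi-Q\big)\,dt\\
&=\int_0^T(\vartheta-\varpi)\,E\big[H_0'(\vartheta+Y_t)-H_0'(\varpi+Y_t)\big]\,dt\ \ge\ \theta\int_0^T|\vartheta-\varpi|^2\,dt.
\end{aligned}
$$

Hence $\vartheta=\varpi$, and (14) becomes (12) for every $t$. By Corollary 1, $(u^\varpi,m^\varpi,\varpi)$ solves Problem 1.

The price is Lipschitz because it belongs to $\mathcal C$. By Proposition 1(a), $u^\varpi$ is Lipschitz and semiconcave in $x$. By Proposition 2(c), and Rademacher's theorem when $\epsilon=0$, it is differentiable in $(x,t)$ almost everywhere with respect to $m^\varpi$. ∎

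*Proof of Theorem 1 – part 2, regularity for $\epsilon=0$.* Under Assumption 6, Proposition 1(a) shows that $u^\varpi(\cdot,t)$ is both convex and semiconcave, for any continuous price. Hence it is continuously differentiable, with $0\le u^\varpi_{xx}\le S$. The bound on $m^\varpi$ is in Proposition 2(c). ∎

## 5. Uniqueness

All controls that clear the market pay the same expected amount for the commodity. Consequently, two equilibria have the same optimal control, and that control determines the price through (6).

*Proof of Theorem 1 – part 3, uniqueness.* Suppose that $\epsilon>0$ or that Assumption 6 holds, and let $(u,m,\varpi)$ solve Problem 1. By (F1), $u=u^\varpi$. The drift $-H_0'(\varpi+u_x)$ is bounded and Lipschitz in $x$, by Proposition 2(c) or by part 2. Thus $m=m^\varpi$ by (F2), and $\alpha=\alpha^\varpi$ satisfies (12). It remains to show that $\varpi$ is unique.

Let $\tilde\varpi$ be the price of another solution, and let $\tilde\alpha=\alpha^{\tilde\varpi}$. Since $E\alpha_t=E\tilde\alpha_t=Q(t)$, the price terms cancel in each of the following differences:

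$$
J_{\tilde\varpi}(\alpha)-J_{\tilde\varpi}(\tilde\alpha)=J_\varpi(\alpha)-J_\varpi(\tilde\alpha)\le0.
$$

So $\alpha$ is optimal for both prices. Its adjoint process does not depend on the price, and (6) gives

$$
\varpi=-\ell_0'(\alpha)-Y=\tilde\varpi.
$$

∎

## 6. Conclusions and extensions

The proof of Theorem 1 is complete. It used neither the lower bound on $V$ nor the bound on $\bar m''$. For $\epsilon=0$, it did not use the bound on $H_0'''$ either, and it gives the explicit constant $M=(\|\dot Q\|+\Theta\|V'\|)/\theta$. For $\epsilon>0$, our constant depends on $\epsilon$. This does no harm, since no limit in $\epsilon$ is taken.

In Section 5, Assumption 6 served only to identify $m$ with $m^\varpi$. It can be removed with Ambrosio's superposition principle [1, Theorem 8.2.1]: if $b$ is bounded and Borel, and $m\in C([0,T],\mathcal P)$ solves $m_t+(bm)_x=0$, then $m(t)$ is the law of $\gamma(t)$ for a random Lipschitz curve $\gamma$ with $\dot\gamma(t)=b(\gamma(t),t)$ for almost every $t$.

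**Proposition 4.** *If $\epsilon=0$, Problem 1 has exactly one solution under Assumptions 1–5.*

*Proof.* Let $(u,m,\varpi)$ be a solution, so that $u=u^\varpi$ by (F1). Take $\gamma$ as above, with $b=-H_0'(\varpi+u_x)$ where $u_x$ exists and $b=0$ elsewhere. By Fubini's theorem, almost surely and for almost every $t$, $u_x(\gamma(t),t)$ exists and $\dot\gamma(t)=b(\gamma(t),t)$.

Fix such a $t<T$, and let $X$ be an optimal path from $(\gamma(t),t)$. By (7) and (8), $\dot X_t=\dot\gamma(t)$. Since $u$ is Lipschitz in $x$, as $r\downarrow0$,

$$
\begin{aligned}
u(\gamma(t+r),t+r)&=u(X_{t+r},t+r)+o(r)\\
&=u(\gamma(t),t)-r\big[\ell_0(\dot\gamma)+\varpi\dot\gamma+V(\gamma)\big](t)+o(r).
\end{aligned}
$$

The function $t\mapsto u(\gamma(t),t)$ is Lipschitz. Integrating its derivative shows that $\gamma$ is optimal from $(\gamma(0),0)$. The optimal path is unique for almost every starting point, and $\gamma(0)$ has density $\bar m$. Hence $m=m^\varpi$, and the rest of Section 5 applies unchanged. ∎
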